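\documentclass[a4paper,11pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\newcommand{\ee}{{\varepsilon}}
\newcommand{\e}{{\rm e}}
\renewcommand{\bar}{\overline}
\renewcommand{\mod}[1]{\ (\mathrm{mod}\ #1)}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
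\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}

\numberwithin{equation}{section}

\title{Exponential sums with automatic sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drappeau and M\"ullner proved that an automatic sequence does not correlate with~$\e_q(f(n))$, for a non-linear rational fraction~$f$, in the P\'olya--Vinogradov range. We deduce their theorem from Weil's bound by one application of the Cauchy--Schwarz inequality, with no structure theory of automata. The exponent in the saving, which depended on the automaton, becomes an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{automatic sequence} is a sequence~$(a_n)$ whose $n$-th term can be computed by a machine with finitely many states from the digits of~$n$ in a fixed base. Such sequences are expected to be orthogonal to most oscillating functions of arithmetic origin. For the M\"obius function this is a case of Sarnak's conjecture, settled by M\"ullner~\cite{mullner}.

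This note is about exponentials of rational fractions modulo an integer~$q$. The basic example is the weighted Kloosterman sum
\begin{equation}\label{eq:kloosterman}
\ssum{n\in\cI\\(n,q)=1} a_n\,\e\Big(\frac{\bar n}{q}\Big) \qquad \big(\e(z)=\e^{2\pi iz},\ n\bar n\equiv1\mod q\big),
\end{equation}
where~$\cI$ is an interval. Without the weights, Weil's bound~\cite{Weil} gives cancellation in the \emph{P\'olya--Vinogradov range}~$|\cI|\geq q^{1/2+\ee}$. Drappeau and M\"ullner~\cite{DM} showed, for instance when~$q$ is squarefree, that~\eqref{eq:kloosterman} has cancellation in the same range for every automatic sequence. We give a short proof of their main theorem, in full generality and with explicit exponents.

\subsection*{Statement of results}

Fix a base~$k\geq2$, and let~$\Sigma=\{0,\dotsc,k-1\}$ and~$\NN=\{0,1,\dotsc\}$. An automaton~$\cA=(\cS,\Sigma,\delta,\sigma_0,\tau)$ consists of a finite set of states~$\cS$, a transition function~$\delta:\cS\times\Sigma\to\cS$, an initial state~$\sigma_0$ and an output function~$\tau:\cS\to\CC$. Words are read from left to right and, as in~\cite{DM}, we take~$\delta(\sigma_0,0)=\sigma_0$. The sequence generated by~$\cA$ is
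$$ a_n=\tau(\delta(\sigma_0,(n)_k)) \qquad (n\in\NN), $$
where~$(n)_k$ is the base-$k$ expansion of~$n$. A general reference is~\cite{AS}.

\begin{definition}
Let~$f=P/Q\in\QQ(X)$, with~$P$ and~$Q$ coprime in~$\ZZ[X]$, and let~$q\geq1$.
\begin{enumerate}[(i)]
\item The \emph{total degree} of~$f$ is~$\deg P+\deg Q$.
\item The fraction~$f$ is \emph{well-defined modulo~$q$} if no prime factor of~$q$ divides all the coefficients of~$Q$.
\item The set~$\cQ_f$ consists of the primes modulo which~$f$ reduces to a polynomial of degree at most~$2$.
\end{enumerate}
\end{definition}

When~$(Q(n),q)=1$, the symbol~$\e_q(f(n))$ stands for~$\e(P(n)\bar{Q(n)}/q)$. The convention for other~$n$ is recalled in Section~\ref{sec:weil}.

\begin{theorem}\label{th:main}
Let~$(a_n)$ be generated by an automaton~$\cA$ in base~$k$. Let~$q\geq1$, let~$f\in\QQ(X)$ be well-defined modulo~$q$ and of total degree at most~$d$, where~$d\geq 1$, and put
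$$ q_1:=\prod_{\substack{p\|q\\ p\notin\cQ_f,\ p\nmid k}}p. $$
For every~$\ee>0$ and every non-empty finite interval~$\cI\subset\NN$, we have
\begin{equation}\label{eq:nonquad}
\sum_{n\in\cI}a_n\e_q(f(n))\ll_{\ee,\cA,d}|\cI|^{1+\ee}\Big(\frac1{q_1}+\frac{q^2}{q_1|\cI|^2}\Big)^{1/8}.
\end{equation}
If moreover~$f$ is a polynomial of degree~$2$ whose leading coefficient is~$u/v$, with~$(v,q)=1$, then
\begin{equation}\label{eq:quad}
\sum_{n\in\cI}a_n\e_q(f(n))\ll_{\ee,\cA,u,v}|\cI|^{1+\ee}\Big(\frac1q+\frac q{|\cI|^2}\Big)^{1/4}.
\end{equation}
\end{theorem}

For example, if~$q$ is prime and~$|\cI|\leq q$, the sum~\eqref{eq:kloosterman} is~$O_{\ee,\cA}(|\cI|^{3/4+\ee}q^{1/8})$.

\begin{remarks}\hfill
\begin{enumerate}[1-]
\item Theorem~1 of~\cite{DM} is the same statement with both exponents replaced by some~$c=c(\cA,d)>0$. Each bound is trivial when its bracket exceeds~$1$, so we recover that theorem with~$c=1/8$. In~\cite{DM} the set~$\cQ_f$ is defined with the word ``quadratic''; this includes degrees~$0$ and~$1$, as the first remark following their theorem shows.
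\item The implied constants depend on~$\cA$ only through the base~$k$ and a factor~$|\cS|^{1/2}\max|\tau|$.
\end{enumerate}
\end{remarks}

\subsection*{Context and overview}

To our knowledge, the only earlier proof for general automata is that of~\cite{DM}. It first treats strongly connected automata. These are decomposed, by the theory of naturally induced transducers~\cite{mullner}, into a synchronizing part and a group-valued part. The former is approximated by periodic functions. The latter is expanded in unitary representations, and handled by a matrix van der Corput inequality and the carry property of Mauduit and Rivat~\cite{MR}. A further argument then passes to arbitrary automata.

We replace all of these steps by the following observation. Cut~$(a_n)$ into consecutive blocks of length~$K=k^\lambda$. Each block is determined by the state reached after the leading digits, so at most~$|\cS|$ different blocks occur, however large~$K$ is. After Cauchy--Schwarz, positivity allows us to sum over \emph{all} these blocks at \emph{every} position. The order in which they occur has then disappeared, at the cost of a factor~$|\cS|$, and only two-point correlations of~$\e_q(f(n))$ are left.

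Separating the high and low digits and applying Cauchy--Schwarz is a known method. It was used by Banks, Conflitti and Shparlinski~\cite{BCS} for character and exponential sums over integers with restricted digits. Following them, Shparlinski and Thuswaldner~\cite{ST} applied it to Weyl sums twisted by the Thue--Morse and Rudin--Shapiro sequences. These are the arguments closest to ours. The remaining bilinear sum is estimated in the classical way, as in~\cite[Section~3]{FKM}. The finiteness of the set of blocks is standard too: it appears in Eisner and Konieczny's work on polynomial phases~\cite{EK}, and in~\cite[Section~6]{DM}, where it is combined with the triangle inequality to reduce to strongly connected automata. Our contribution is to notice that it makes the method of~\cite{BCS} work for every automaton, and that this yields the whole of Theorem~\ref{th:main}.

Section~\ref{sec:weil} bounds the correlations of~$\e_q(f(n))$. It follows the same lines as~\cite[Section~2]{DM}, but we give the proofs, so that Weil's bound for a prime modulus is the only non-elementary result we quote. Section~\ref{sec:blocks} contains the reduction to correlations (Proposition~\ref{prop:blocks}), and Section~\ref{sec:proof} concludes by choosing~$K$.

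\section{Weil bounds}\label{sec:weil}

Let~$f$, $d$, $q$ and~$q_1$ be as in Theorem~\ref{th:main}, and write~$g(n)=\e_q(f(n))$. For~$p^\nu\|q$, let~$c_p$ be an inverse of~$q/p^\nu$ modulo~$p^\nu$. In the convention of~\cite[Section~4A]{Polymath} and~\cite{DM}, we have~$g=\prod_{p\mid q}g_p$, where~$g_p$ is $p^\nu$-periodic, $|g_p|\leq1$, and
$$ g_p(n)=\e\Big(\frac{c_pP(n)\bar{Q(n)}}{p^\nu}\Big)\qquad\text{if } p\nmid Q(n). $$
For the other~$n$, one first reduces the fraction modulo~$p^\nu$, and sets~$g_p(n)=0$ if the denominator is still not invertible. These values will play no role.

We denote by~$\|\theta\|$ the distance from~$\theta$ to~$\ZZ$. For any finite interval of integers~$\cJ$, summing a geometric series gives
\begin{equation}\label{eq:geometric}
\Big|\sum_{m\in\cJ}\e(\theta m)\Big|\leq\frac1{2\|\theta\|}\qquad(\theta\in\RR\smallsetminus\ZZ).
\end{equation}
The estimate we need for~$g$ is the following.

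\begin{lemma}\label{lem:correlation}
Let~$K$ be a power of~$k$, let~$r,s\in\ZZ$, and let~$\cJ$ be a finite interval of integers. Then
$$ \sum_{m\in\cJ}g(mK+r)\bar{g(mK+s)}\ll_{\ee,d}q^\ee\,(|\cJ|+q)\,\frac{(r-s,q_1)^{1/2}}{q_1^{1/2}}. $$
\end{lemma}

We use Weil's bound in the following form.

\begin{lemma}[Weil~\cite{Weil}; see {\cite[Theorem~2]{MM}}]\label{lem:weil}
Let~$p$ be a prime, and let~$F\in\FF_p(X)$ be a non-constant quotient of two polynomials of degree at most~$D$. Then
$$ \ssum{m\in\FF_p\\F(m)\neq\infty}\e\Big(\frac{F(m)}p\Big)\ll_D p^{1/2}. $$
\end{lemma}

The next lemma ensures that our phases are not constant.

\begin{lemma}\label{lem:difference}
Let~$p>d$ be a prime, and let~$r\neq s$ in~$\FF_p$. If~$\phi\in\FF_p(X)$ has total degree at most~$d$ and is not a polynomial of degree at most~$2$, then~$\phi(X+r)-\phi(X+s)$ is not a polynomial of degree at most~$1$.
\end{lemma}

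\begin{proof}
Suppose that the difference is a polynomial. Then the set of poles of~$\phi$ in~$\bar{\FF}_p$ is stable under translation by~$r-s$. It has fewer than~$p$ elements, so it is empty. Hence~$\phi$ is a polynomial, with leading term~$\alpha X^j$ say, where~$3\leq j<p$. The difference then has leading term~$j\alpha(r-s)X^{j-1}$, of degree at least~$2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correlation}]
The summand is $q$-periodic in~$m$, so it has a Fourier expansion $\sum_{0\leq\ell<q}\gamma_\ell\,\e(\ell m/q)$. By the Chinese remainder theorem,
\begin{equation}\label{eq:crt}
\gamma_\ell=\prod_{p^\nu\|q}\Bigg(\frac1{p^\nu}\sum_{m\mod{p^\nu}}g_p(mK+r)\bar{g_p(mK+s)}\,\e\Big(\frac{-c_p\ell m}{p^\nu}\Big)\Bigg).
\end{equation}
Every factor has modulus at most~$1$. Consider a prime~$p\mid q_1$ with~$p\nmid r-s$, so that~$\nu=1$ and~$p\nmid c_pK$. Outside the at most~$2d$ classes~$m$ for which~$p\mid Q(mK+r)Q(mK+s)$, the summand in~\eqref{eq:crt} is~$\e(F(m)/p)$, where
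$$ F(X)=c_p\big(f(KX+r)-f(KX+s)-\ell X\big). $$
If~$p>d$, then~$F$ is non-constant modulo~$p$ by Lemma~\ref{lem:difference}, and the factor at~$p$ is~$O_d(p^{-1/2})$ by Lemma~\ref{lem:weil} with~$D=2d+1$. If~$p\leq d$, the same bound is trivial. The product of the implied constants over these primes is~$O_{\ee,d}(q^{\ee/2})$ by the divisor bound, whence
$$ \gamma_\ell\ll_{\ee,d}q^{\ee/2}(r-s,q_1)^{1/2}q_1^{-1/2}. $$
The lemma follows, since~\eqref{eq:geometric} gives
\[ \sum_{0\leq\ell<q}\Big|\sum_{m\in\cJ}\e\Big(\frac{\ell m}q\Big)\Big|\ll|\cJ|+q\log q. \qedhere \]
\end{proof}

\begin{remark}
Although we do not need it, the condition~$p\|q$ in the definition of~$q_1$ can be relaxed to~$p\mid q$, in Lemma~\ref{lem:correlation} and hence in Theorem~\ref{th:main}. Indeed, suppose that~$\nu\geq2$ in the argument above, and assume as we may that~$p>2d+1$. Then~$F'$ is non-zero modulo~$p$. Outside the excluded classes, $F(m+p^{\nu-1}z)\equiv F(m)+p^{\nu-1}zF'(m)\mod{p^\nu}$. Summing over~$z$ modulo~$p$, we see that only~$O_d(1)$ classes~$m$ modulo~$p$ contribute, so the factor at~$p$ is~$O_d(1/p)$.
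\end{remark}

\section{Block differencing}\label{sec:blocks}

The next proposition is the only place where the automaton is used. It applies to any bounded function~$g$.

\begin{proposition}\label{prop:blocks}
Let~$(a_n)$ be generated by an automaton in base~$k$ with set of states~$\cS$ and~$|\tau|\leq1$, and let~$g:\NN\to\CC$ satisfy~$|g|\leq1$. Let~$\cI\subset\NN$ be an interval of~$x$ integers, let~$K=k^\lambda$ with~$\lambda\in\NN$, and let~$\cJ$ be the interval of those integers~$m$ for which~$\{mK,\dotsc,mK+K-1\}\subset\cI$. Put
$$ U(r,s):=\sum_{m\in\cJ}g(mK+r)\bar{g(mK+s)},\qquad V:=\ssum{0\leq r,s<K\\r\neq s}|U(r,s)|. $$
Then
$$ \Big|\sum_{n\in\cI}a_ng(n)\Big|\leq 2K+\Big(\frac{|\cS|\,x(x+V)}K\Big)^{1/2}. $$
\end{proposition}

\begin{proof}
For~$0\leq r<K$, let~$w_r$ be the expansion of~$r$, padded with leading zeros to length~$\lambda$. For each state~$\sigma$, define
$$ b_\sigma(r):=\tau(\delta(\sigma,w_r)),\qquad B_\sigma(m):=\sum_{0\leq r<K}b_\sigma(r)g(mK+r). $$
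Up to leading zeros, the expansion of~$mK+r$ is~$(m)_k$ followed by~$w_r$. Therefore
$$ a_{mK+r}=b_{\sigma(m)}(r),\qquad\text{where }\sigma(m):=\delta(\sigma_0,(m)_k). $$
The blocks indexed by~$\cJ$ cover all but at most~$2K$ elements of~$\cI$, and they contribute $\sum_{m\in\cJ}B_{\sigma(m)}(m)$. Since~$|\cJ|\leq x/K$, the Cauchy--Schwarz inequality and positivity give
$$ \Big|\sum_{m\in\cJ}B_{\sigma(m)}(m)\Big|^2\leq\frac xK\sum_{m\in\cJ}|B_{\sigma(m)}(m)|^2\leq\frac xK\sum_{\sigma\in\cS}\sum_{m\in\cJ}|B_\sigma(m)|^2. $$
On the right, the state no longer depends on~$m$. Expanding the square, we find for each~$\sigma$
\[ \sum_{m\in\cJ}|B_\sigma(m)|^2=\sum_{0\leq r,s<K}b_\sigma(r)\bar{b_\sigma(s)}\,U(r,s)\leq K|\cJ|+V\leq x+V. \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

After scaling, we may suppose that~$|\tau|\leq1$. We apply Proposition~\ref{prop:blocks} with~$g(n)=\e_q(f(n))$ and~$x=|\cI|$. Implied constants have the dependencies allowed in the theorem.

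\subsection{The non-quadratic case}

To prove~\eqref{eq:nonquad}, put
$$ \Delta:=\frac1{q_1}+\frac{q^2}{q_1x^2}. $$
We may assume~$\Delta\leq1$, the bound being trivial otherwise. Since~$\Delta\geq q/x^2$, we then have~$q\leq x^2$ and~$\Delta^{-1/4}\leq x^{1/2}$. Let~$K$ be the largest power of~$k$ not exceeding~$\Delta^{-1/4}$.

Each value of~$h=|r-s|$ occurs at most~$2K$ times in~$V$, and
$$ \sum_{1\leq h<K}(h,q_1)^{1/2}\leq\sum_{t\mid q_1}t^{1/2}\,\frac Kt\ll q^\ee K. $$
Lemma~\ref{lem:correlation}, with~$|\cJ|\leq x$, therefore yields
$$ V\ll q^{2\ee}K^2\,\frac{x+q}{q_1^{1/2}}\ll q^{2\ee}K^2x\Delta^{1/2}\leq x^{1+4\ee}. $$
By Proposition~\ref{prop:blocks}, and because~$\Delta^{-1/4}/k<K\leq x^{1/2}$,
$$ \sum_{n\in\cI}a_ng(n)\ll K+x^{1+2\ee}K^{-1/2}\ll x^{1+2\ee}K^{-1/2}\ll x^{1+2\ee}\Delta^{1/8}. $$
As~$\ee$ is arbitrary, this proves~\eqref{eq:nonquad}.

\subsection{The quadratic case}

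Now~$Q$ is a constant coprime to~$q$. Hence
$$ g(n)=\e\Big(\frac{An^2+Bn+C}q\Big) $$
for some integers~$A,B,C$ with~$vA\equiv u\mod q$. We may assume~$4|u|\leq q\leq x^2$, since otherwise~\eqref{eq:quad} is trivial. Let~$K$ be the largest power of~$k$ such that~$4|u|K^2\leq q$, so that~$K\asymp q^{1/2}$.

Let~$0\leq r,s<K$ with~$r\neq s$. Then~$|U(r,s)|=|\sum_{m\in\cJ}\e(\theta m)|$, where~$\theta=2AK(r-s)/q$. Modulo~$1$, the number~$v\theta$ is congruent to~$2uK(r-s)/q$, which is non-zero and has absolute value at most~$1/2$. Thus
$$ |v|\,\|\theta\|\geq\|v\theta\|=\frac{2|u|K|r-s|}q. $$
By~\eqref{eq:geometric} we get~$U(r,s)\ll q/(K|r-s|)$, and so~$V\ll q\log q$. Proposition~\ref{prop:blocks} gives
$$ \sum_{n\in\cI}a_ng(n)\ll q^{1/2}+xq^{-1/4}+x^{1/2}q^{1/4}(\log q)^{1/2}\ll x^{1+\ee}\Big(\frac1q+\frac q{x^2}\Big)^{1/4}, $$
where the last step uses~$q\leq x^2$. This proves~\eqref{eq:quad}, and with it Theorem~\ref{th:main}. \qed

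\end{document}
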